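\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbf{E}}

\begin{document}

\title{Binary search in graphs finds two targets but not three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the search for $k$ hidden targets in an $n$-vertex graph. When a vertex is queried, the $i$th target is drawn with probability $p_i$, where $p_1\ge\dots\ge p_k$, and we are shown the first edge of a shortest path to it. We are not told which target was drawn, and an adversary breaks ties between shortest paths.

We show that two targets with $p_1\neq p_2$ can be found in every graph with $O(\log n)$ queries, which is optimal. The best previous bound, due to Deligkas, Mertzios and Spirakis, was $O(\Delta\log^2 n)$ for maximum degree $\Delta$, and it required ties to be broken uniformly at random. In contrast, finding three targets takes $\Omega(n)$ queries in the worst case, whatever the probabilities are. For general $k$, one target can be found quickly exactly when $p_1>1/2$. The cost of a second one then jumps from $\Theta(\log n)$ to $n^{\Omega(1)}$ at the threshold $p_2^2=4p_1(1-p_1-p_2)$.

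The algorithm queries a median that is pulled towards a target it already knows. The lower bounds use the answers of one target to mask those of another.
\end{abstract}

\newpage

\section{Introduction}

This paper is about locating several targets in a graph by asking for directions. Each time we ask at a vertex, we are pointed along a shortest path to a randomly chosen target. Every answer is truthful. The difficulty is that we do not know which target it refers to, so the answers of a popular target may drown out those of the others. We ask how many of the targets can be found at the speed of binary search.

The problem with one target is well understood. On a path it is ordinary binary search, and Feige et al.\ showed in \cite{FRPU} that $O(\log n)$ queries still suffice if each answer is wrong with a constant probability below $1/2$. Emamjomeh-Zadeh, Kempe and Singhal extended this in \cite{EKS} to all undirected graphs with positive edge lengths. Their algorithm keeps a weight on each vertex, queries a weighted median, and updates the weights multiplicatively. Simpler and sharper versions appear in \cite{DTUW} and \cite{DLU}. Our algorithm has the same outline. The case of several targets was posed as an open question in \cite{EKS}.

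Deligkas, Mertzios and Spirakis took up this question in \cite{DMS}, where they introduced the model that we use. For two equally likely targets they proved a linear lower bound on the cycle, where the answers of antipodal targets cancel. They extended it to any even number of equally likely targets. If one of two targets is more likely than the other, then it can be found by treating the other as noise. The problem is to find the second one. For this they gave an algorithm with $O(\Delta\log^2 n)$ queries, where $\Delta$ is the maximum degree, under the extra assumption that ties between shortest paths are broken uniformly at random. They also obtained $O(\log^3 n)$ with more informative queries, such as queries that return the distance along with the direction. To our knowledge these bounds have not been improved, and it has remained open whether polylogarithmically many direction queries suffice in every graph.

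A related problem on the line was solved by Braverman and Oshri in \cite{BO}. They showed that $\Theta(k^3\log n)$ queries are necessary and sufficient to find $k\le n$ integers between $1$ and $n$, when each query is compared with a uniformly random one of them. Thus on the line any fixed number of targets can be found with $O(\log n)$ queries. We will see that general graphs behave differently.

One motivation for the problem comes from interactive learning \cite{EK}. For example, let the vertices be the rankings of $m$ items, with an edge for each swap of two adjacent items. A query proposes a ranking, and a user responds by pointing at an adjacent pair that is out of order. Several targets correspond to anonymous users who come from several groups with different tastes. Our results imply that the rankings of two groups with fixed unequal shares can be learned from $O(m\log m)$ responses, however the users choose which pair to point at. This is a statement about queries only, since our running time is polynomial in the size of the graph.

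The rest of the paper is arranged as follows. Section~\ref{sec:def} defines the problem and states the results. In Section~\ref{sec:lower} we prove the lower bounds. The main observation is that a target with several correct answers can distribute them so as to even out the answers of another target. A third target can always be masked by the first two in this way. The second target can be masked partly by the first and partly by the remaining ones. If the remaining ones have total probability $r$, then together they can mask any probability below $2\sqrt{p_1r}$. In Section~\ref{sec:upper} we show that they cannot mask more than $2\sqrt{p_1r}$. Once the first target is known, we query a median that is pulled towards it. Every edge that leads from such a vertex to the first target leads to few of the candidates, so the answers of the first target make a poor mask. This gives the bound of $O(\log n)$ for two targets. Finally, we determine how many targets can be found when the rule for breaking ties is known to the algorithm.

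\section{Problem definition}\label{sec:def}

Let $G=(V,E)$ be a connected undirected graph with positive edge lengths $\ell$ and shortest-path distance $d$. It is \emph{unweighted} if all lengths are $1$. A neighbor $a$ of a vertex $v$ is \emph{valid for $u$} (at $v$) if $\ell(va)+d(a,u)=d(v,u)$. There are $k\ge2$ distinct unknown targets $t_1,\dots,t_k\in V$, with probabilities $p_1\ge\dots\ge p_k>0$ that sum to $1$. The algorithm knows $G$ and $p=(p_1,\dots,p_k)$. A query consists of three steps:
\begin{enumerate}
\item The algorithm names a vertex $v$.
\item An index $i$ is drawn with probability $p_i$, independently of the past.
\item If $v=t_i$, the answer is `here'. Otherwise it is a neighbor of $v$ that is valid for $t_i$.
\end{enumerate}
The index $i$ is not revealed. If several neighbors are valid, the choice is made by an adversary who knows the targets, the index and the history, and who may toss coins.

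Let $Q_j(n)$ be the least number of queries that suffices, on every graph with at most $n$ vertices, to output $j$ distinct targets with probability at least $2/3$ for every placement of the targets and every adversary. We call $t_3,\dots,t_k$ the \emph{light} targets and write
$$r=p_3+\dots+p_k=1-p_1-p_2 .$$
Logarithms are to base $2$. For two targets our result is the following.

\begin{theorem}\label{thm:two}
Let $k=2$ and $\ve=p_1-p_2>0$. In every $n$-vertex graph, both targets can be found with probability at least $1-\delta$ using
$$O\left(\left(\frac1{\ve^2}+\frac1{p_2^2}\right)\log\frac n\delta\right)$$
queries. Conversely, once $n$ is large enough in terms of $p$,
$$Q_2(n)=\Omega\left(\left(\frac1{\ve^2}+\frac1{p_2^2\log(1/p_2)}\right)\log n\right).$$
The implied constants are absolute.
\end{theorem}

For any number of targets we have the next theorem, in which the implied constants may depend on $p$.

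\begin{theorem}\label{thm:main}
Fix $k\ge2$ and $p$.
\begin{enumerate}
\item[(a)] $Q_1(n)=\Theta(\log n)$ if $p_1>1/2$, and $Q_1(n)=\Theta(n)$ otherwise.
\item[(b)] Let $p_1>1/2$. Then $Q_2(n)=\Theta(\log n)$ if $p_2^2>4p_1r$, and $Q_2(n)\ge n^{\Omega(1)}$ if $p_2^2<4p_1r$.
\item[(c)] If $k\ge3$, then $Q_3(n)=\Theta(n)$.
\end{enumerate}
The lower bounds in (a) and (b) hold on unweighted graphs. In (c), unweighted graphs require $n^{\Omega(1)}$ queries.
\end{theorem}

For instance, two targets can be found quickly when $p=(0.6,\,0.35,\,0.05)$, but only one when $p=(0.6,\,0.34,\,0.06)$.

\begin{remark}
It follows that all $k\ge 2$ targets can be found in every graph with $n^{o(1)}$ queries if and only if $k=2$ and $p_1\ne p_2$. The number of targets that can be found with $O(\log n)$ queries is determined for every $p$, except when $p_1>1/2$ and $p_2^2=4p_1r$. There it is one or two, and we do not know which. This exception does not arise for $k=2$.
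\end{remark}

The obstacle to finding a third target is that the way ties are broken is unknown. Say that ties are broken by a \emph{known rule} if the algorithm is given, for each pair $v\neq u$, a distribution on the neighbors of $v$ that are valid for $u$, and a target at $u$ always answers with a fresh sample from it. The uniform tie-breaking of \cite{DMS} is one such rule.

\begin{theorem}\label{thm:known}
Fix $p$ and $j\le k$. If $p_i>p_{i+1}+\dots+p_k$ for all $i\le j$, then $j$ targets can be found with $O(\log n)$ queries, in every graph and under every known rule. Otherwise there are unweighted graphs and known rules for which this takes $\Omega(n)$ queries.
\end{theorem}

\section{The lower bounds}\label{sec:lower}

The bound $Q_1(n)=\Omega(\log n)$ is immediate. Take $\lfloor n/k\rfloor$ disjoint intervals of $k$ vertices in a path, and put all the targets in a random one of them. Once its coins are fixed, an algorithm with $T$ queries has at most $3^T$ possible outputs, so it succeeds with probability at most $3^T/\lfloor n/k\rfloor$.

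For the polynomial bounds we arrange that the answers almost never depend on where the targets are. We first set up two tools for this, and then give three constructions. The dependence on $p$ in Theorem~\ref{thm:two} is treated last.

\subsection{Hiding and masking}

\begin{mydef}
Consider a random placement of the targets. We say that $t_h,\dots,t_k$ are \emph{$\eta$-hidden} if for every vertex $v$ there is a distribution $q_v$ on answers, not depending on the placement, such that the following holds with probability at least $1-\eta$ over the placement: $v\notin\{t_h,\dots,t_k\}$, and ties at $v$ can be broken so that the answer has distribution $q_v$.
\end{mydef}

\begin{lemma}\label{lem:hide}
If $t_h,\dots,t_k$ are $\eta$-hidden, then there is an adversary against which any algorithm with $T$ queries outputs $h$ distinct targets with probability at most $(T+h)\eta$.
\end{lemma}

\begin{proof}
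Call $v$ \emph{exposed} if the event in the definition fails. The adversary produces $q_v$ whenever $v$ is not exposed. Consider an imaginary run of the algorithm in which every query $v$ is answered from $q_v$. This run is independent of the placement. Hence, with probability at least $1-(T+h)\eta$, none of its $T$ queries and $h$ outputs is exposed. We can couple the real run with the imaginary one so that they agree until an exposed vertex is queried. On the event above, the real output therefore avoids $t_h,\dots,t_k$, and it contains at most $h-1$ targets.
\end{proof}

It is convenient to think of $t_i$ as owning a \emph{mass} $p_i$. By tossing coins, the adversary can divide this mass in any way among the neighbors that are valid for $t_i$. A target whose position is not random can always give a \emph{fixed answer}, meaning one that depends on $v$ alone.

\begin{lemma}\label{lem:mask}
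Let $S$ be a nonempty set of neighbors of $v$, and let $S'\subseteq S$. Suppose that a mass $P>0$ belongs to targets for which all of $S$ is valid, and a further mass $\mu\ge0$ belongs to targets for which all of $S'$ is valid. If $|S'|/|S|\ge\mu/(P+\mu)$, then the total mass $P+\mu$ can be spread uniformly over $S$.
\end{lemma}

\begin{proof}
Spread $\mu$ uniformly over $S'$ (there is nothing to spread if $\mu=0$). No element receives more than $(P+\mu)/|S|$. Use $P$ to bring every element of $S$ up to this amount.
\end{proof}

In this situation we say that $P$ \emph{masks} $\mu$ on $S$. The point is that the result does not depend on $S'$.

\subsection{The case $p_h\le p_{h+1}+\dots+p_k$: cancellation on a cycle}

We start from the antipodal targets of \cite{DMS}. To handle unequal probabilities we give each target its own copy of the cycle. A target can then spend its surplus mass on an edge that leads to its copy, which reveals nothing.

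\begin{lemma}\label{lem:cycle}
Suppose that $p_h\le R$, where $R=p_{h+1}+\dots+p_k$. For every even $L\ge4$ there is an unweighted graph with $kL$ vertices in which $t_h,\dots,t_k$ are $(2/L)$-hidden.
\end{lemma}

\begin{proof}
The vertices are the pairs $(y,j)$ with $y\in\mathbb Z_L$ and $1\le j\le k$. We join $(y,j)$ to $(y\pm1,j)$, and to $(y,i)$ for all $i\ne j$. Choose $x\in\mathbb Z_L$ uniformly. Put $t_i=(0,i)$ for $i<h$, put $t_h=(x,h)$, and put $t_i=(x+L/2,i)$ for $i>h$. The targets with $i<h$ give fixed answers.

Fix $v=(y,j)$. With probability $1-2/L$ we have $y\notin\{x,x+L/2\}$. Then one of the two neighbors $(y\pm1,j)$ is valid for $t_h$, and the other is valid for all of $t_{h+1},\dots,t_k$. Also, $(y,i)$ is valid for $t_i$ whenever $i\ne j$. For $i\ge h$, let $t_i$ put mass $\mu_i$ on its valid neighbor along the cycle and mass $p_i-\mu_i$ on $(y,i)$, where:
\begin{itemize}
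\item if $j<h$, all the $\mu_i$ are $0$;
\item if $j=h$, then $\mu_h=p_h$, and $\mu_i=p_ip_h/R$ for $i>h$;
\item if $j>h$, then $\mu_h=\mu_j=p_j$, and the other $\mu_i$ are $0$.
\end{itemize}
This is allowed, since $\mu_i\le p_i$ always, and $\mu_j=p_j$ when $j\ge h$. In each case $\mu_h=\sum_{i>h}\mu_i$. So both neighbors along the cycle receive mass $\mu_h$, and the distribution of the answer does not depend on $x$.
\end{proof}

In this proof the position of $t_i$ determines $i$, and the distribution of its answer depends only on $v$ and $t_i$. So it is a known rule, once we fix an arbitrary valid answer for the pairs left unspecified. Together with Lemma~\ref{lem:hide}, this proves the lower bound in Theorem~\ref{thm:known}. Taking $h=1$ gives the linear lower bound in Theorem~\ref{thm:main}(a). Taking $h=2$ shows that finding two targets takes $\Omega(n)$ queries when $p_2\le r$. It remains to prove the polynomial lower bounds of parts (b) and (c) when $0<r<p_2$.

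\subsection{The lower bound for a third target}

\begin{lemma}\label{lem:third}
Suppose that $0<r\le p_2$. For every $L=2^{D+1}$ with $D\ge1$ there is a graph with at most $kL$ vertices in which $t_3,\dots,t_k$ are $(1/L)$-hidden.
\end{lemma}

\begin{proof}
Take a cycle on $\mathbb Z_L$ with edges of length $1$. Add a complete binary tree $F_1$ of depth $D$ whose leaves are the odd vertices of the cycle, and another such tree $F_2$ whose leaves are the even ones. All tree edges have length $L$. Let $t_1$ and $t_2$ be the roots of $F_1$ and $F_2$. Attach $k-2$ pendant vertices to each vertex of the cycle by edges of length $1$. Choose $x\in\mathbb Z_L$ uniformly, and put the light targets on the pendant vertices of $x$.

Fix $v$. With probability at least $1-1/L$ it is neither $x$ nor a pendant vertex of $x$, and we assume this. If $v$ is pendant, there is only one possible answer. Suppose that $v\in F_1$, at $g\ge0$ levels above the cycle. Let $S$ consist of the two children of $v$ if $g>0$, and of its two neighbors on the cycle if $g=0$.

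A path from $v$ to $t_2$ must use at least $g$ edges of $F_1$, one edge of the cycle and $D$ edges of $F_2$. This minimum is attained through either element of $S$, so both are valid for $t_2$. The distance from $v$ to $x$ is at most $gL+L/2$, while a path through the parent of $v$ has length at least $(g+2)L$. So some element of $S$ is valid for all the light targets. Since $r/(p_2+r)\le1/2$, the mass of $t_2$ masks the light targets on $S$, and $t_1$ gives a fixed answer. For $v\in F_2$ we exchange the roles of $t_1$ and $t_2$ and use $r\le p_1$.
\end{proof}

With Lemmas~\ref{lem:hide} and~\ref{lem:cycle}, this shows that $Q_3(n)=\Omega(n)$ for every $p$. The unweighted version will come out of the next construction.

\subsection{The case $p_2^2<4p_1r$: hiding the second target}

Here $t_2$ may be too heavy to be masked by the light targets alone, so $t_1$ has to help. Suppose that $t_1$ masks on a set of which a fraction $z$ is valid for $t_2$, and the light targets mask on a set of which a fraction $1-z$ is valid for $t_2$. By Lemma~\ref{lem:mask}, the total mass that they can mask is
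\begin{equation}\label{eq:amgm}
p_1\frac{z}{1-z}+r\,\frac{1-z}{z}\ \ge\ 2\sqrt{p_1r}.
\end{equation}
We build an instance in which every query either offers two such sets, approximately and for some $z$, or is easy to handle directly.

\begin{lemma}\label{lem:second}
Suppose that $p_1>1/2$, $r<p_2$ and $p_2^2<4p_1r$. There is an integer $J$, depending only on $p$, such that for every $b\ge1$ the targets $t_2,\dots,t_k$ are $\eta$-hidden in the unweighted hypercube of dimension $(J+1)b+\lceil\log k\rceil$, with $\eta=(J+2)e^{-b/(4J^2)}$.
\end{lemma}

\begin{proof}
Choose $J\ge2$ so large that $\sigma=1/(2J)$ satisfies
\begin{equation}\label{eq:sigma}
\frac12-\sigma\ge\frac{r}{p_2+r},\qquad \frac12-\sigma\ge1-p_1,\qquad 2\sqrt{p_1r}-48\sigma\ge p_2 .
\end{equation}
In the last $\lceil\log k\rceil$ coordinates $t_i$ spells $i-1$ in binary, which makes the targets distinct. Divide the other coordinates into blocks $B_0,\dots,B_J$ of size $b$. Let $\theta_j=1/2+j\sigma$, so that $\theta_0=1/2$ and $\theta_J=1$. On the blocks, the targets are as follows:
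\begin{itemize}
\item $t_1$ is $0$ everywhere.
\item The bits of $t_2$ are independent, and those in $B_j$ equal $1$ with probability $\theta_j$.
\item The light targets agree with each other. They are $1$ on $B_0,\dots,B_{J-1}$ and uniformly random on $B_J$.
\end{itemize}
We identify a neighbor of $v$ with the coordinate that it flips. It is valid for $u$ exactly when $u$ and $v$ differ in that coordinate.

Fix $v$. Call $B_j$ \emph{low} if $v$ is $0$ on at least half of it, and \emph{high} otherwise. Let $S_j$ be the set of zeros of $v$ in $B_j$ if the block is low, and the set of ones if it is high. Thus $|S_j|\ge b/2$. Consider $J+2$ random quantities: for each $j$, the fraction of $S_j$ that is valid for $t_2$, and also the fraction of $S_J$ that is valid for the light targets. By Hoeffding's inequality, each falls more than $\sigma$ below its mean with probability at most $e^{-\sigma^2b}$. So with probability at least $1-\eta$ none of them does, and we assume this from now on.

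In particular, at least a fraction $1/2-\sigma>0$ of $S_0$ is valid for $t_2$, and at least this fraction of $S_J$ is valid for the light targets. Hence $v\notin\{t_2,\dots,t_k\}$. There are three cases, and which one occurs depends on $v$ alone.

\emph{Case 1: $B_J$ is low.} Since $t_2$ is $1$ on $B_J$, all of $S_J$ is valid for $t_2$. By the first inequality in \eqref{eq:sigma}, the mass of $t_2$ masks the light targets on $S_J$. The target $t_1$ gives a fixed answer.

\emph{Case 2: $B_0$ and $B_J$ are both high.} All of $S_0$ and $S_J$ is valid for $t_1$. Split the mass of $t_1$ in the ratio $p_2:r$. Use the first part to mask $t_2$ on $S_0$, and the second to mask the light targets on $S_J$. In both places $\mu/(P+\mu)=1-p_1$, so the second inequality in \eqref{eq:sigma} allows this.

\emph{Case 3: $B_0$ is low and $B_J$ is high.} Take the least $j<J$ such that $B_j$ is low and $B_{j+1}$ is high. Put $z=1-\theta_j+\sigma$, and note that $0<z\le3/4$. All of $S_j$ is valid for the light targets, and at least a fraction $\theta_j-\sigma=1-z$ of it is valid for $t_2$. All of $S_{j+1}$ is valid for $t_1$. Since $1-\theta_{j+1}-\sigma=z-3\sigma$, at least a fraction $z'=\max(0,z-3\sigma)$ of it is valid for $t_2$. The derivative of $y/(1-y)$ is at most $16$ on $[0,3/4]$, so \eqref{eq:amgm} and \eqref{eq:sigma} give
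$$p_1\frac{z'}{1-z'}+r\,\frac{1-z}{z}\ \ge\ 2\sqrt{p_1r}-48\sigma\ \ge\ p_2 .$$
We can therefore write $p_2=\mu+\mu'$, with nonnegative terms that depend only on $j$ and satisfy $\mu\le r(1-z)/z$ and $\mu'\le p_1z'/(1-z')$. Equivalently, $\mu/(r+\mu)\le1-z$ and $\mu'/(p_1+\mu')\le z'$. So the light targets mask $\mu$ on $S_j$, and $t_1$ masks $\mu'$ on $S_{j+1}$.

In each case the resulting distribution of the answer is determined by $v$.
\end{proof}

Given $n$, take the largest $b$ for which this hypercube has at most $n$ vertices. Then $\eta=n^{-\Omega(1)}$, and Lemma~\ref{lem:hide} completes the lower bound in Theorem~\ref{thm:main}(b).

For the unweighted bound in part (c), assume only that $0<r<p_2$. Choose $\sigma$ to satisfy the first inequality in \eqref{eq:sigma}, and delete all blocks except $B_J$. Now neither $t_1$ nor $t_2$ is random. The light targets are masked on $S_J$ by $t_2$ if the block is low, and by $t_1$ if it is high, while the other of the two gives a fixed answer. So the light targets are $e^{-\sigma^2b}$-hidden, and finding three targets takes $n^{\Omega(1)}$ queries.

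\subsection{The dependence on the probabilities when $k=2$}

The lower bound in Theorem~\ref{thm:two} follows from the two lemmas below. The first bounds the information carried by one answer, as is done for the line in \cite{BO}.

\begin{lemma}
Let $k=2$ and $\ve=p_1-p_2>0$. For large $n$, $Q_1(n)=\Omega(\ve^{-2}\log n)$.
\end{lemma}

\begin{proof}
Take a cycle of even length $L\in\{n-1,n\}$, with $t_1$ uniform and $t_2$ opposite to it. We may assume that the algorithm is deterministic, and that it makes $T\le\sqrt L/2-1$ queries, since otherwise we are done. Modify the process so that a query at a target is answered with a uniformly random neighbor. The two processes agree until a target is queried. So in the modified process, with probability at least $2/3$, some query or the output is a target. Adding the opposite vertices gives a list of at most $2T+2\le\sqrt L$ vertices that contains $t_1$ with probability at least $2/3$. By Fano's inequality for lists, the mutual information between $t_1$ and the answers is at least $\frac13\log L-1$.

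Each answer is one bit. Given $t_1$ and the earlier answers, its entropy is at least the binary entropy $H(p_1)\ge4p_1p_2=1-\ve^2$. By the chain rule the mutual information is at most $T\ve^2$.
\end{proof}

\begin{lemma}\label{lem:rare}
Let $k=2$. For large $n$, $Q_2(n)=\Omega\big(\log n/(p_2^2\log(1/p_2))\big)$.
\end{lemma}

Let $M=\lfloor1/p_2\rfloor\ge2$, and write $[j]=\{1,\dots,j\}$. Let $K$ be the unweighted graph whose vertices are the sets $[j]$ for $0\le j\le M$ and $[j]\setminus\{i\}$ for $1\le i<j\le M$, two sets being adjacent if they differ in one element. It has at most $M^2$ vertices, among them the sets $U_z=[M]\setminus\{z\}$ for $z\in[M]$. For a vertex $A\neq[M]$, let $m(A)$ be the least element missing from $A$. Note that $A\cup\{m(A)\}$ is again a vertex.

\begin{claim}\label{cl:iso}
The distance in $K$ from any vertex to $\emptyset$, or to any $U_z$, is the size of the symmetric difference.
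\end{claim}

\begin{proof}
It suffices to find, at each vertex $A$ other than the destination, an edge that reduces the symmetric difference. To approach $\emptyset$, remove the largest element. To approach $U_z$, remove $z$ if $A=[M]$, and add $m(A)$ if $m(A)\ne z$. In the remaining case $A=[j]\setminus\{z\}$ with $z\le j<M$, and we add $j+1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rare}]
Let $G$ be the Cartesian product of $N=\lfloor\log n/(2\log M)\rfloor$ copies of $K$, so that distances add over the coordinates. Put $t_1=(\emptyset,\dots,\emptyset)$ and $t_2=(U_{z_1},\dots,U_{z_N})$, where $z_1,\dots,z_N$ are independent and uniform in $[M]$. The adversary will disclose these values in order, which can only help the algorithm. Once all are disclosed it answers arbitrarily. Until then, let $c$ be the first undisclosed coordinate, and consider a query $v=(v_1,\dots,v_N)$. The validity of the answers below follows from Claim~\ref{cl:iso}.

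If $v_c=[M]$, then all $M$ moves in coordinate $c$ are valid for $t_1$, and one is valid for $t_2$. Since $1/M\ge p_2$, the target $t_1$ masks $t_2$ and nothing is learned. If $v_c\ne[M]$, the adversary reveals which target was drawn. If it is $t_1$, a fixed answer is given. If it is $t_2$, the adversary announces the result of a \emph{test} of whether $z_c=m(v_c)$.
\begin{itemize}
\item If the test fails, the answer is to add $m(v_c)$ in coordinate $c$. If at least $M/2$ distinct values of $z_c$ have now been excluded, then $z_c$ is disclosed.
\item If the test succeeds, the adversary discloses $z_c,z_{c+1},\dots$ up to and including the first $e\ge c$ with $v_e\ne U_{z_e}$, and answers with a valid move in coordinate $e$ that is determined by $v_e$ and $z_e$. If there is no such $e$, it discloses everything.
\end{itemize}

Let $f<M/2$ be the number of values excluded in the current coordinate, with $f=0$ once everything is disclosed. Given what the algorithm has seen, $z_c$ is uniform on $M-f\ge2$ values, and the later values are uniform and independent. Let $\Psi$ be the number of disclosed coordinates plus $2f/M$. A failed test raises $\Psi$ by at most $2/M$. A test succeeds with probability at most $2/M$. It then discloses at most $3$ coordinates on average, because each later coordinate has $v_e=U_{z_e}$ with probability at most $1/2$. A query causes a test with probability at most $p_2$. Hence $\E[\Psi]\le8Tp_2/M$ after $T$ queries.

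If some coordinate is undisclosed at the end, the output is correct with conditional probability at most $1/2$. To succeed with probability $2/3$, the algorithm must therefore reach $\Psi=N$ with probability at least $1/3$. This gives $T\ge NM/(24p_2)$, as required.
\end{proof}

\section{Optimal upper bounds}\label{sec:upper}

Only a target can answer `here'. Querying every vertex $\lceil\ln(3k)/p_k\rceil$ times therefore finds all targets with probability at least $2/3$, which gives the $O(n)$ bounds in Theorem~\ref{thm:main}. We turn to the logarithmic bounds.

The natural approach is to find $t_1$, and then to search for $t_2$ by querying a median of the remaining candidates many times. To see why this fails, let $p=(2/3,1/3)$. Suppose that the median has three neighbors, all valid for $t_1$, and that each is valid for a different third of the candidates. By Lemma~\ref{lem:mask} the answer can be made uniform whichever candidate is $t_2$, so repetition does not help. We need a vertex at which each neighbor that is valid for $t_1$ is valid for fewer candidates. In return we can accept weaker splits at the other neighbors, since $t_1$ never gives those answers. The next lemma provides this trade.

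\begin{mydef}
Let $w$ be a probability distribution on $V$, let $s\in V$, and let $0<\lambda\le1$. A \emph{$\lambda$-median of $w$ anchored at $s$} is a vertex $v$ that minimizes
$$\Phi(v)=\sum_{u\in V}w(u)\,d(v,u)+\frac{1-\lambda}{1+\lambda}\,d(v,s).$$
\end{mydef}

For $\lambda=1$ the anchor plays no role, and we simply speak of a \emph{median}. That case of the lemma is due to \cite{EKS}, and we follow their proof.

\begin{lemma}\label{lem:median}
Let $v$ be a $\lambda$-median of $w$ anchored at $s$, and let $a$ be a neighbor of $v$. Let $c$ be the total weight of the vertices for which $a$ is valid. Then $\lambda c\le1-c$. If $a$ is valid for $s$, then $c\le\lambda(1-c)$.
\end{lemma}

\begin{proof}
Write $\alpha=(1-\lambda)/(1+\lambda)$. Moving from $v$ to $a$ lowers the distance to $u$ by $\ell(va)$ if $a$ is valid for $u$, and otherwise raises it by at most $\ell(va)$. Hence
$$0\le\Phi(a)-\Phi(v)\le\ell(va)(1-2c+\alpha),$$
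which gives $c\le(1+\alpha)/2=1/(1+\lambda)$. If $a$ is valid for $s$, the same holds with $-\alpha$ in place of $\alpha$, and $c\le\lambda/(1+\lambda)$.
\end{proof}

All our searches have the following form. Start with the uniform distribution $w$. At each step, choose a query $v$ and positive factors $\phi(a,u)$. On receiving the answer $a$, replace $w(u)$ by $w(u)\phi(a,u)/Z(a)$, where $Z(a)=\sum_uw(u)\phi(a,u)$. Record every vertex that answers `here'. We say that a step \emph{catches} $t_j$ if $v=t_j$ and the index $j$ is drawn. We analyze such a search through the reciprocal of the weight of the target, an idea that goes back to Burnashev and Zigangirov \cite{BZ}.

\begin{lemma}\label{lem:weights}
Let $0<\gamma<1$. Suppose that at every step, conditioned on any history,
\begin{equation}\label{eq:drift}
\E\left[\frac{Z(a)}{\phi(a,t_j)}\cdot\mathbf 1\{\text{the step does not catch }t_j\}\right]\le1-\gamma .
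\end{equation}
Then $t_j$ is recorded within $\lceil\gamma^{-1}\ln(n/\delta)\rceil$ steps with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
Let $X_T$ be $0$ if $t_j$ has been caught in the first $T$ steps, and the current value of $1/w(t_j)$ otherwise. Then $X_0=n$, and \eqref{eq:drift} gives $\E[X_T]\le n(1-\gamma)^T$. If $t_j$ has not been caught then $X_T\ge1$, so the lemma follows from Markov's inequality.
\end{proof}

A search records at most $k$ vertices, and we must pick out the right one.

\begin{lemma}\label{lem:pick}
Suppose that we know $t_1,\dots,t_{j-1}$ and a set of targets that contains $t_j$. If $p_j-p_{j+1}\ge\rho>0$, where $p_{k+1}=0$, then $O(k\rho^{-2}\log(k/\delta))$ queries identify $t_j$ with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
Remove the known targets from the set. Query each remaining vertex $\lceil2\rho^{-2}\ln(2k/\delta)\rceil$ times, and take the one that answers `here' most often. The vertex $t_i$ does so with probability exactly $p_i$ each time. By Hoeffding's inequality, all the observed frequencies differ from their means by less than $\rho/2$, except with probability $\delta$.
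\end{proof}

\subsection{Algorithm}

Assume that $\ve=2p_1-1$ and $\xi=1-4p_1r/p_2^2$ are both positive. Set
$$\lambda=\frac{p_2}{2p_1}\le\frac12,\qquad \tau=\frac\xi8\le\frac18 .$$
The algorithm runs two searches, each starting from the uniform distribution. In both, the answer `here' has $\phi=1$ for all $u$. For a neighbor $a$, the factors are as follows.
\begin{enumerate}
\item For $\lceil4\ve^{-2}\ln(4n/\delta)\rceil$ steps, query a median of $w$. Let $\phi(a,u)$ be $1+\ve/2$ if $a$ is valid for $u$, and $1-\ve/2$ otherwise. Then use Lemma~\ref{lem:pick} to select $t_1$ among the recorded vertices.
\item For $\lceil64(p_2\xi)^{-2}\ln(4n/\delta)\rceil$ steps, query a $\lambda$-median of $w$ anchored at $t_1$. Let
$$\phi(a,u)=\begin{cases}
1+\lambda\tau&\text{if $a$ is valid for $u$,}\\
1-\lambda^2\tau&\text{if $a$ is valid for $t_1$ but not for $u$,}\\
1-\tau&\text{if $a$ is valid for neither.}
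\end{cases}$$
Then use Lemma~\ref{lem:pick} to select $t_2$ among the recorded vertices.
\end{enumerate}
The first search is a variant of the noisy search in \cite{EKS}. In the second, a candidate loses little for disagreeing with an answer that $t_1$ could have given, and more for disagreeing with any other answer. Once the distances in $G$ are computed, each step takes $O(n^2)$ arithmetic operations.

\begin{theorem}\label{thm:alg}
The algorithm outputs $t_1$ and $t_2$ with probability at least $1-\delta$. The number of queries is
$$O\left(\left(\frac1{\ve^2}+\frac1{p_2^2\xi^2}\right)\left(\log\frac n\delta+k\log\frac k\delta\right)\right).$$
\end{theorem}

The theorem rests on the following estimate for a single step.

\begin{lemma}\label{lem:step}
The first search satisfies \eqref{eq:drift} for $t_1$ with $\gamma=\ve^2/4$. If $t_1$ has been identified correctly, the second search satisfies \eqref{eq:drift} for $t_2$ with $\gamma=p_2^2\xi^2/64$.
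\end{lemma}

\begin{proof}
We first check that $Z(a)\le1$ for every answer. This is clear for `here'. For a neighbor $a$, let $c$ be as in Lemma~\ref{lem:median}. In the first search $Z(a)=1+\frac\ve2(2c-1)$. In the second,
$$Z(a)=\begin{cases}
1+\lambda\tau\,\big(c-\lambda(1-c)\big)&\text{if $a$ is valid for $t_1$,}\\
1+\tau\,\big(\lambda c-(1-c)\big)&\text{otherwise.}
\end{cases}$$
All three expressions are at most $1$ by Lemma~\ref{lem:median}.

In the first search, if $t_1$ is drawn and not caught, then $\phi(a,t_1)=1+\ve/2$. In every case $\phi(a,t_1)\ge1-\ve/2$. So the left side of \eqref{eq:drift} is at most
$$\frac{p_1}{1+\ve/2}+\frac{1-p_1}{1-\ve/2}=\frac{1-\ve^2/2}{1-\ve^2/4}\le1-\frac{\ve^2}4 .$$

In the second search, if $t_2$ is drawn and not caught, then $\phi(a,t_2)=1+\lambda\tau$. If $t_1$ is drawn, the answer is `here' or is valid for $t_1$, so $\phi(a,t_2)\ge1-\lambda^2\tau$. If a light target is drawn, then $\phi(a,t_2)\ge1-\tau$. These bounds hold however ties are broken. So the left side of \eqref{eq:drift} is at most
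$$\frac{p_2}{1+\lambda\tau}+\frac{p_1}{1-\lambda^2\tau}+\frac r{1-\tau}
=1-\tau\left(\frac{\lambda p_2}{1+\lambda\tau}-\frac{\lambda^2p_1}{1-\lambda^2\tau}-\frac r{1-\tau}\right).$$
Put $\beta=p_2^2/(4p_1)$. Then $\lambda p_2=2\beta$, $\lambda^2p_1=\beta$ and $r=(1-\xi)\beta$. The expression in parentheses is therefore at least
$$2\beta(1-\tau)-\frac{(2-\xi)\beta}{1-\tau}=\beta\,\frac{\xi-4\tau+2\tau^2}{1-\tau}\ge\frac{\beta\xi}2 .$$
Since $\beta\ge p_2^2/4$, we have $\tau\beta\xi/2\ge p_2^2\xi^2/64$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
By Lemmas~\ref{lem:weights} and~\ref{lem:step}, each search fails to record its target with probability at most $\delta/4$, provided that no earlier error was made. We apply Lemma~\ref{lem:pick} twice with error $\delta/4$. The first time we use $p_1-p_2\ge\ve$. The second time we use $p_2-p_3\ge3p_2/4$, which holds because $p_3\le r<p_2^2/(4p_1)\le p_2/4$. Adding up the errors and the queries proves the theorem.
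\end{proof}

This gives the upper bound in Theorem~\ref{thm:main}(b). The first search does not use the assumption $\xi>0$, so it gives the upper bound in part (a). When $k=2$ we have $\xi=1$ and $\ve=p_1-p_2$, and we obtain the upper bound in Theorem~\ref{thm:two}.

\subsection{The upper bound when the rule for ties is known}

Under a known rule we can compute the distribution of the answers of each target found so far. We subtract their expected contribution, and no anchor is needed.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:known}]
We find the targets in order. It suffices to show that if $t_1,\dots,t_{j-1}$ are known and $\rho=p_j-\sum_{i>j}p_i$ is positive, then $t_j$ can be found with any fixed error probability in $O(\log n)$ queries.

At each step, query a median $v$ of $w$. Let $s(a,u)$ be $0$ if $a$ is `here', $1$ if $a$ is a neighbor that is valid for $u$, and $-1$ otherwise. Write $\E_i$ for the expectation over the answer at $v$ given that the index $i$ is drawn. The algorithm can compute
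$$g(a,u)=s(a,u)-\sum_{i<j}p_i\,\E_i[s(\cdot,u)],$$
and it uses the factors $\phi(a,u)=e^{\kappa g(a,u)}$ with $\kappa=\rho/32$. We have $|g|\le2$ and $\E[g(a,u)]=\sum_{i\ge j}p_i\E_i[s(\cdot,u)]$. By Lemma~\ref{lem:median}, $\sum_uw(u)s(a,u)\le0$ for every $a$. Hence $\sum_uw(u)\E[g(a,u)]\le0$.

If $v\ne t_j$, then $\E_j[s(\cdot,t_j)]=1$, and so $\E[g(a,t_j)]\ge\rho$. Using $e^y\le1+y+y^2$ for $|y|\le1$, we get
$$\E\left[\frac{Z(a)}{\phi(a,t_j)}\right]=\sum_uw(u)\,\E\left[e^{\kappa(g(a,u)-g(a,t_j))}\right]\le1-\kappa\rho+16\kappa^2=1-\frac{\rho^2}{64}.$$
If $v=t_j$, the step catches $t_j$ with probability $p_j\ge\rho$. The left side of \eqref{eq:drift} is then at most $(1-\rho)e^{4\kappa}\le e^{-7\rho/8}\le1-\rho/2$. So \eqref{eq:drift} holds with $\gamma=\rho^2/64$. Since $p_j-p_{j+1}\ge\rho$, Lemmas~\ref{lem:weights} and~\ref{lem:pick} finish the proof.
\end{proof}

\end{document}
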